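\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ADS}{\mathrm{ADS}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\val}{val}

\title{Limits of uniform ultrafilters at singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every singular cardinal $\kappa$ carries a uniform ultrafilter which is not an accumulation point of any set of $\kappa$ uniform ultrafilters. The ultrafilter can be taken to be good and to fail the Galvin property in the strongest possible way. Baker and Kunen constructed such weak $P_{\kappa^+}$-points for regular $\kappa$ in 2001, and our theorem settles the remaining case. We also show that their route through mediocre points cannot be followed in ZFC: a singular strong limit cardinal $\kappa$ carries a regular mediocre ultrafilter if and only if Shelah's principle $\ADS_\kappa$ holds.
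\end{abstract}
\maketitle

\section{introduction}

Kenneth Kunen proved in ZFC that some non-principal ultrafilter over $\omega$ is not a limit of countably many other non-principal ultrafilters \cite{KunenWeak}. To state the analogue for an arbitrary infinite cardinal $\kappa$, let $u(\kappa)$ be the space of uniform ultrafilters over $\kappa$. A point $U\in u(\kappa)$ is a \textit{weak $P_{\kappa^+}$-point} if it is not an accumulation point of any subset of $u(\kappa)$ of size at most $\kappa$, that is:
$$\forall \la W_\eta\mid\eta<\kappa\ra\subseteq u(\kappa)\setminus\{U\}\ \ \exists A\in U\ \ \forall\eta<\kappa,\ A\notin W_\eta.$$
Baker and Kunen \cite{BK} proved that such points exist whenever $\kappa$ is regular (see also their survey \cite{BKsurvey}). Their work leaves the following problem, which to our knowledge has remained open.

\begin{question}\label{BKproblem}
Let $\kappa$ be singular. Is there a weak $P_{\kappa^+}$-point in $u(\kappa)$?
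\end{question}

The best general result we know of for singular $\kappa$ concerns sets of size \textit{less than} $\kappa$. A regular good ultrafilter over $\kappa$ is not an accumulation point of such a set (see \cite{Dow,BK} and \cite[Lemma 6]{KunenLin}). We give a positive answer to Question \ref{BKproblem}, with no assumption on cardinal arithmetic or on the cofinality of $\kappa$:
\vskip 0.3 cm
\textbf{Theorem \ref{main}.}
Let $\kappa$ be a singular cardinal. Then there are $2^{2^\kappa}$ weak $P_{\kappa^+}$-points $U\in u(\kappa)$ which are regular, good, and satisfy\footnote{$Gal(U,\mu,\lambda)$ says that among any $\lambda$ members of $U$ there are $\mu$ whose intersection lies in $U$. Thus $\neg Gal(U,\omega,2^\kappa)$ says that $U$ has the maximal Tukey type.} $\neg Gal(U,\omega,2^\kappa)$.
\vskip 0.3 cm
Together with the theorem of Baker and Kunen this gives:
\vskip 0.3 cm
\textbf{Corollary \ref{allkappa}.}
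For every infinite cardinal $\kappa$ there is a weak $P_{\kappa^+}$-point in $u(\kappa)$.
\vskip 0.3 cm
The bound $\kappa$ cannot be raised in ZFC. Indeed, every $A\in U$ belongs to a uniform ultrafilter other than $U$, so $U$ is always an accumulation point of a set of size $2^\kappa$.

\subsection{Limits versus independent families}
Benhamou's paper \cite{Ben} sets two phenomena against each other. On the one hand, ultrafilters which are built as limits of $p$-points have the Galvin property, by a pigeonhole argument on initial segments. On the other hand, an independent family can be placed inside an ultrafilter so as to defeat that property. When further requirements have to be met, Benhamou uses a family due to Hayut, whose members are the sets of places where a $\diamondsuit$-sequence makes a correct guess. These ideas were developed further in \cite{BD,BG,BMS}.

A similar opposition appears in our answer to Question \ref{BKproblem}. A limit of $\kappa$ arbitrary ultrafilters $W_\eta$ retains a weak pigeonhole property: its members fall into $\kappa$ classes, each contained in one $W_\eta$. In Section \ref{SecLimits} we describe patterns of intersections which are incompatible with this. In Section \ref{SecIndep} we isolate the \textit{guessable} patterns, and realize each of them by sets of places where an independent family of functions guesses correctly. The recursion used there is Kunen's \cite{KunenInd}, and the idea of prescribing a pattern of intersections is that of \cite{BK}. The main step, in Section \ref{SecZFC}, is to find in ZFC a guessable pattern which is incompatible with being a limit. For this we use Shelah's pcf theory.

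\subsection{Mediocre ultrafilters in $L$ and above a strongly compact cardinal}
For regular $\kappa$, Baker and Kunen are able to realize any given pattern on $\kappa^+$. One particular pattern defines their \textit{mediocre} points (Definition \ref{DefMediocre}), and this is how they obtain weak $P_{\kappa^+}$-points. In Section \ref{SecMediocre} we determine when this can be done at a singular strong limit cardinal:
\vskip 0.3 cm
\textbf{Theorem \ref{ADSthm}.}
Let $\kappa$ be a singular strong limit cardinal. The following are equivalent:
\begin{enumerate}
\item $\ADS_\kappa$ holds.
\item For every coloring $c$ on $\kappa^+$ there is a regular good $c$-point over $\kappa$.
\item There is a regular mediocre ultrafilter over $\kappa$.
\end{enumerate}
\vskip 0.3 cm
Hence these statements hold in $L$, and they fail if there is a strongly compact cardinal between $\cf(\kappa)$ and $\kappa$. This is why Theorem \ref{main} needs a different pattern.

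\subsection*{Notations}
Except in Corollary \ref{allkappa}, $\kappa$ is from now on a singular cardinal and $\theta=\cf(\kappa)$. We fix an increasing sequence of cardinals $\la\mu_i\mid i<\theta\ra$, cofinal in $\kappa$, with $\theta\leq\mu_0$. The letters $i,j$ range over $\theta$, and ``for all large $i$'' means for all $i$ in a final segment of $\theta$. We write $A\subseteq^*B$ if $|A\setminus B|<\kappa$.

An ultrafilter $U$ over a set of size $\kappa$ is \textit{uniform} if all its members have size $\kappa$. It is \textit{regular} if there is $\la B_\xi\mid\xi<\kappa\ra\subseteq U$ which is point-finite, meaning that each point lies in $B_\xi$ for only finitely many $\xi$. A set-valued function $P$ on $[\kappa]^{<\omega}$ is \textit{monotone} if $u\subseteq u'$ implies $P(u')\subseteq P(u)$. We say that $U$ is \textit{good} if for every monotone $P:[\kappa]^{<\omega}\to U$ there is $\la B_\xi\mid\xi<\kappa\ra\subseteq U$ such that $\bigcap_{\xi\in u}B_\xi\subseteq P(u)$ for all nonempty $u$. This is equivalent to $\kappa^+$-goodness in the sense of Keisler.

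For a set $d$ of regular cardinals, $\cf(\prod d)$ is the cofinality of $\prod d$ under everywhere domination, and $\pcf(d)$ is the set of all $\cf(\prod d/D)$, where $D$ is an ultrafilter over $d$.

\section{A Galvin-type obstruction to being a limit}\label{SecLimits}

The following is the notion of a hatpoint from \cite{BK,BKsurvey}, adapted to our notation.

\begin{definition}
A \textit{coloring} on a set $\Lambda$ is a function $c$ from a family of nonempty finite subsets of $\Lambda$ into $\kappa$. An ultrafilter $U\in u(\kappa)$ is a \textit{$c$-point} if for every $\la C_\xi\mid\xi<\kappa\ra\subseteq U$ there is $\la A_\alpha\mid\alpha\in\Lambda\ra\subseteq U$ such that
$$\bigcap_{\alpha\in p}A_\alpha\subseteq^* C_{c(p)}\quad\text{for every }p\in\dom(c).$$
\end{definition}

\begin{definition}
A coloring $c$ on $\Lambda$ is \textit{unbounded} if its values are below $\theta$, and for every $h:\Lambda\to\kappa$ there is $\eta<\kappa$ such that
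$$\{c(p)\mid p\in\dom(c),\ p\subseteq h^{-1}[\{\eta\}]\}$$
is unbounded in $\theta$.
\end{definition}

We only need $\theta$ colors because goodness takes care of sets of size less than $\kappa$. This is the known result mentioned in the introduction. Since the proof is short for singular $\kappa$, we include it.

\begin{lemma}\label{goodlemma}
Suppose that $U\in u(\kappa)$ is good, $\mathcal W\subseteq u(\kappa)\setminus\{U\}$ and $|\mathcal W|<\kappa$. Then some member of $U$ belongs to no member of $\mathcal W$.
\end{lemma}
\begin{proof}
We may assume that $\mathcal W=\{W_\xi\mid\xi<\nu\}$, possibly with repetitions, where $\nu<\kappa$ is regular and uncountable. Pick $C_\xi\in U\setminus W_\xi$. By a theorem of Todor\v{c}evi\'c \cite{Tod}, there is $d:[\nu^+]^2\to\nu$ which takes every value on the pairs from each set of size $\nu^+$. Note that $\nu^+<\kappa$, and apply goodness to
$$P(u)=\bigcap\{C_{d(q)}\mid q\in[u\cap\nu^+]^2\}.$$
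We get sets $B_\alpha\in U$ such that $B_\alpha\cap B_\beta\subseteq C_{d(\{\alpha,\beta\})}$ for $\alpha<\beta<\nu^+$. If each of these sets belongs to a member of $\mathcal W$, then for some $\xi$ the set $\{\alpha<\nu^+\mid B_\alpha\in W_\xi\}$ has size $\nu^+$. It contains a pair of color $\xi$, so $C_\xi\in W_\xi$, a contradiction.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that $c$ is an unbounded coloring and $U\in u(\kappa)$ is a good $c$-point. Then $U$ is a weak $P_{\kappa^+}$-point.
\end{proposition}
\begin{proof}
Let $\la W_\eta\mid\eta<\kappa\ra\subseteq u(\kappa)\setminus\{U\}$. For each $i<\theta$, use Lemma \ref{goodlemma} to find $C_i\in U$ such that $C_i\notin W_\eta$ for all $\eta<\mu_i$. Put $C_\xi=\kappa$ for $\theta\leq\xi<\kappa$, and let $\la A_\alpha\mid\alpha\in\Lambda\ra\subseteq U$ be as in the definition of a $c$-point.

We claim that some $A_\alpha$ belongs to no $W_\eta$. Otherwise, choose $h:\Lambda\to\kappa$ with $A_\alpha\in W_{h(\alpha)}$. Since $c$ is unbounded, there are $\eta<\kappa$ and $p\in\dom(c)$ such that $h$ is constantly $\eta$ on $p$ and $\eta<\mu_{c(p)}$. Then $\bigcap_{\alpha\in p}A_\alpha\in W_\eta$. Since $W_\eta$ is uniform, it follows that $C_{c(p)}\in W_\eta$, contrary to the choice of $C_{c(p)}$.
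\end{proof}

\section{Independent families which guess}\label{SecIndep}

An unbounded coloring lives on a set of size greater than $\kappa$, while we have only $\kappa$ points out of which to build the sets $A_\alpha$. We arrange these points in $\theta$ levels of size less than $\kappa$, and let each point guess a set of indices together with the colors which occur on it.

\begin{definition}
A coloring $c$ on $\Lambda$ is \textit{guessable} if there is a sequence $\la\mathcal G_i\mid i<\theta\ra$, where $\mathcal G_i$ is a set of fewer than $\kappa$ pairs $\la S,r\ra$ with $S\subseteq\Lambda$ and $r\in[\kappa]^{<\omega}$, such that:
\begin{enumerate}
\item[(G1)] For every $p\in\dom(c)$, for all large $i$, if $\la S,r\ra\in\mathcal G_i$ and $p\subseteq S$ then $c(p)\in r$.
\item[(G2)] For every nonempty finite $p\subseteq\Lambda$ there is $r\in[\kappa]^{<\omega}$ such that for all large $i$, there is $S\supseteq p$ with $\la S,r\ra\in\mathcal G_i$.
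\end{enumerate}
\end{definition}

Note that the set $r$ in (G2) is not allowed to depend on $i$.

\begin{theorem}\label{construction}
Suppose that $c$ is a guessable coloring. Then there are $2^{2^\kappa}$ regular good $c$-points $U\in u(\kappa)$ such that $\neg Gal(U,\omega,2^\kappa)$.
\end{theorem}
\begin{proof}
Let $\la\mathcal G_i\mid i<\theta\ra$ witness that $c$ is guessable. Adding the pair $\la\emptyset,\emptyset\ra$, we may assume that each $\mathcal G_i$ is nonempty. Let
$$\nu_i=\mu_i+\sup_{j\leq i}|\mathcal G_j|<\kappa,\qquad Q_i=[\nu_i]^{<\omega},$$
and fix surjections $g_i:Q_i\to\mathcal G_i$. We construct the ultrafilters over the set $Z=\bigcup_{i<\theta}Z_i$, where
$$Z_i=\{\la i,u,w\ra\mid u\in Q_i,\ w:\mathcal P(u)\to Q_i\}.$$
This is enough, since $|Z_i|=\nu_i$ and $|Z|=\kappa$. Write $\lv(z)=i$ for $z\in Z_i$, and note that a set on which $\lv$ is bounded has size less than $\kappa$.

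For $X\subseteq\kappa$ define $t_X(\la i,u,w\ra)=w(X\cap u)$. These are the usual independent functions \cite{EK}, taken level by level. A \textit{target} is a member of $\prod_{i<\theta}Q_i$. For a target $v$, let
$$R_{X,v}=\{z\in Z\mid t_X(z)=v(\lv(z))\}$$
be the set of points at which $t_X$ guesses $v$. A \textit{condition over} $D\subseteq\mathcal P(\kappa)$ is a finite partial function $\sigma$ from $D$ to the targets. We put $R_\sigma=\bigcap_{X\in\dom(\sigma)}R_{X,\sigma(X)}$, with $R_\emptyset=Z$.

Let $F_*=\{B\subseteq Z\mid Z\subseteq^*B\}$. We say that $\la F,D\ra$ is \textit{independent} if $F\supseteq F_*$ is a filter over $Z$ and $B\cap R_\sigma\neq\emptyset$ for every $B\in F$ and every condition $\sigma$ over $D$. As $F\supseteq F_*$, all these intersections then have size $\kappa$.

\begin{claim}\label{start}
$\la F_*,\mathcal P(\kappa)\ra$ is independent.
\end{claim}
\begin{proof}[Proof of Claim \ref{start}]
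Given $\sigma$, find a finite $u_0\subseteq\kappa$ such that the sets $X\cap u_0$, for $X\in\dom(\sigma)$, are distinct. Whenever $u_0\subseteq u\in Q_i$, we can choose $w:\mathcal P(u)\to Q_i$ with $w(X\cap u)=\sigma(X)(i)$ for all $X\in\dom(\sigma)$, and then $\la i,u,w\ra\in R_\sigma$. Hence $|R_\sigma\cap Z_i|=\nu_i$ for all large $i$, and $|R_\sigma|=\kappa$.
\end{proof}

\begin{claim}\label{step}
Suppose that $\la F,D\ra$ is independent and $D\neq\emptyset$. Each one of the following tasks can be met by an independent pair $\la F',D'\ra$ such that $F\subseteq F'$, $D'\subseteq D$ and $D\setminus D'$ is finite:
\begin{enumerate}
\item Given $Y\subseteq Z$, either $Y$ or $Z\setminus Y$ is in $F'$.
\item Given a monotone $P:[\kappa]^{<\omega}\to F$, there is a point-finite $\la B_\xi\mid\xi<\kappa\ra\subseteq F'$ with $\bigcap_{\xi\in u}B_\xi\subseteq P(u)$ for all nonempty $u$.
\item Given $\la C_\xi\mid\xi<\kappa\ra\subseteq F$, there is $\la A_\alpha\mid\alpha\in\Lambda\ra\subseteq F'$ with $\bigcap_{\alpha\in p}A_\alpha\subseteq^*C_{c(p)}$ for all $p\in\dom(c)$.
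\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim \ref{step}]
For $(1)$, if $Y$ meets $B\cap R_\sigma$ for all $B\in F$ and all $\sigma$ over $D$, add $Y$ to $F$ and let $D'=D$. Otherwise, $B\cap R_\sigma\subseteq Z\setminus Y$ for some $B$ and $\sigma$. In this case add $R_\sigma$ to $F$ and let $D'=D\setminus\dom(\sigma)$.

For $(2)$ and $(3)$, fix $X\in D$ and let $D'=D\setminus\{X\}$. We let $F'$ be generated by $F$ and the new sets. For $\la F',D'\ra$ to be independent, it suffices that for every finite intersection $A$ of new sets,
$$(*)\qquad B\cap R_{X,v}\subseteq^*A\ \text{ for some }B\in F\text{ and some target }v.$$
Indeed, if $B'\in F$ and $\sigma$ is over $D'$, then $B'\cap B\cap R_{X,v}\cap R_\sigma$ has size $\kappa$, so $B'\cap A\cap R_\sigma\neq\emptyset$.

For $(2)$, define
$$B_\xi=\{z\in Z\mid \xi\in t_X(z)\text{ and }z\in P(t_X(z))\}.$$
This family is point-finite since $t_X(z)$ is finite. If $u\neq\emptyset$ and $z\in\bigcap_{\xi\in u}B_\xi$, then $u\subseteq t_X(z)$, so $z\in P(t_X(z))\subseteq P(u)$. To check $(*)$ for this intersection, take a target $v$ with $v(i)=u$ for all large $i$. Then $P(u)\cap R_{X,v}\subseteq^*\bigcap_{\xi\in u}B_\xi$.

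For $(3)$, write $\la S_z,r_z\ra=g_{\lv(z)}(t_X(z))$ and define
$$A_\alpha=\{z\in Z\mid\alpha\in S_z\text{ and }\forall\xi\in r_z,\ z\in C_\xi\}.$$
Let $p\in\dom(c)$ and $z\in\bigcap_{\alpha\in p}A_\alpha$. Then $p\subseteq S_z$. If $\lv(z)$ is above the bound which (G1) gives for $p$, then $c(p)\in r_z$, and so $z\in C_{c(p)}$. Thus $\bigcap_{\alpha\in p}A_\alpha\subseteq^*C_{c(p)}$. To check $(*)$, let $p\subseteq\Lambda$ be any nonempty finite set and let $r$ be given by (G2). Choose a target $v$ such that for all large $i$, $g_i(v(i))$ has the form $\la S,r\ra$ with $p\subseteq S$. Then
$$R_{X,v}\cap\bigcap_{\xi\in r}C_\xi\subseteq^*\bigcap_{\alpha\in p}A_\alpha,$$
and $\bigcap_{\xi\in r}C_\xi\in F$ because $r$ is finite.
\end{proof}

We first secure the failure of the Galvin property, using Isbell's argument \cite{Isbell}. Split $\mathcal P(\kappa)$ into two sets $D_0,E$ of size $2^\kappa$, and fix any $\varepsilon:E\to 2$. For $X\in E$ let $Y_X=\{z\mid t_X(z)=\{\varepsilon(X)\}\}$. Let $F_0$ be generated by $F_*$, the sets $Y_X$, and the sets $Z\setminus\bigcap_{X\in H}Y_X$ for all infinite $H\subseteq E$.

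Let us check that $\la F_0,D_0\ra$ is independent. Given a finite $E_0\subseteq E$ and infinite $H_1,\dots,H_n\subseteq E$, pick $X_l\in H_l\setminus E_0$ for each $l$. Let $\sigma'$ be the condition which assigns the constant target $\{\varepsilon(X)\}$ to each $X\in E_0$, and the constant target $\{1-\varepsilon(X_l)\}$ to $X_l$. Then $R_{\sigma'}$ is contained in all the generators associated with $E_0,H_1,\dots,H_n$. By Claim \ref{start}, $|R_{\sigma'}\cap R_\sigma|=\kappa$ for every $\sigma$ over $D_0$, as required.

There are $2^\kappa$ subsets of $Z$, monotone functions $[\kappa]^{<\omega}\to\mathcal P(Z)$, and $\kappa$-sequences of subsets of $Z$. List all these objects in order type $2^\kappa$, each one appearing cofinally often. Define independent pairs $\la F_\gamma,D_\gamma\ra$ for $\gamma<2^\kappa$ by recursion. At a successor step $\gamma+1$, apply Claim \ref{step} to the $\gamma$-th object if it is a subset of $Z$ or if its range is contained in $F_\gamma$, and otherwise do nothing. At limit steps take the union of the filters and the intersection of the sets $D_\gamma$, which preserves independence. Since $|D_0\setminus D_\gamma|\leq|\gamma|+\aleph_0<2^\kappa$, the set $D_\gamma$ is never empty.

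Let $U=\bigcup_{\gamma<2^\kappa}F_\gamma$. By the tasks of type $(1)$, $U$ is an ultrafilter, and it is uniform because $F_*\subseteq U$. Since $\cf(2^\kappa)>\kappa$, any $\kappa$ members of $U$ lie in a single $F_\gamma$. So the tasks of type $(2)$ make $U$ good and regular, and those of type $(3)$ make it a $c$-point. The family $\la Y_X\mid X\in E\ra$ witnesses $\neg Gal(U,\omega,2^\kappa)$. Finally, $U$ determines $\varepsilon$, so we obtain $2^{2^\kappa}$ different ultrafilters.
\end{proof}

\section{An unbounded guessable coloring}\label{SecZFC}

It remains to find a coloring which is both unbounded and guessable. We will color triples of branches of a tree with at most $\kappa$ nodes, in such a way that the color can be read off at the place where the branches split. Branches which pass through the same node will be told apart by the following standard sequence.

\begin{fact}\label{increasing}
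There is $\la e_\alpha\mid\alpha<\kappa^+\ra\subseteq\prod_{i<\theta}\mu_i^+$ such that if $\alpha<\beta$, then $e_\alpha(i)<e_\beta(i)$ for all large $i$.
\end{fact}
To define $e_\beta$, write $\beta$ as a $\subseteq$-increasing union of sets $x_i$ with $|x_i|\leq\mu_i$, and let $e_\beta(i)=\sup\{e_\alpha(i)+1\mid\alpha\in x_i\}$.

The tree comes from pcf theory. Call $d$ \textit{admissible} if it is a set of at most $\theta$ regular cardinals, all greater than $\theta^+$. Fix a sufficiently large regular $\chi$ and a well-ordering $<_\chi$ of $H(\chi)$. A \textit{chain} is a continuous increasing sequence $\la N_\gamma\mid\gamma<\theta^+\ra$ of elementary submodels of $\la H(\chi),\in,<_\chi\ra$, each of size $\theta^+$, such that $\theta^++1\subseteq N_0$ and $\la N_\delta\mid\delta\leq\gamma\ra\in N_{\gamma+1}$ for all $\gamma$.

The following results are due to Shelah \cite{Shelah}. Items $(1)$, $(2)$ and $(4)$ are also proved in \cite[\S\S3--5]{AM}, and $(3)$ is the ``no holes'' theorem of \cite[Ch.~II, \S2]{Shelah}.

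\begin{fact}\label{pcf}
Let $d$ be a nonempty admissible set.
\begin{enumerate}
\item $\pcf(d)$ has a largest element, which equals $\cf(\prod d)$. Each $\lambda\in\pcf(d)$ is $\max\pcf(d')$ for some $d'\subseteq d$.
\item If $d'\subseteq\pcf(d)$ is admissible, then $\pcf(d')\subseteq\pcf(d)$.
\item Suppose that $d$ is cofinal in a singular cardinal $\mu$, $D$ is an ultrafilter over $d$ containing no bounded subset of $\mu$, and $\lambda$ is regular with $\mu<\lambda\leq\cf(\prod d/D)$. Then $\lambda\in\pcf(d')$ for some admissible $d'\subseteq\mu$.
\item There are a set $H_d\subseteq\prod d$ with $|H_d|\leq\cf(\prod d)$ and a parameter $x_d\in H(\chi)$ with the following property. If $N$ is the union of a chain with $d,x_d\in N_0$, then $\la\sup(N\cap\lambda)\mid\lambda\in d\ra\in H_d$.
\end{enumerate}
\end{fact}

In $(4)$, $x_d$ is a system of minimally obedient universal sequences, one for each member of $\pcf(d)$, and $H_d$ consists of the pointwise maxima of finitely many of their terms. For finite $d$ one simply takes $H_d=\prod d$. We do the same for $d=\emptyset$, in which case $\cf(\prod d)=1$.

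\begin{lemma}\label{setb}
There is an admissible $b\subseteq\kappa$ with no last element such that $\cf(\prod b)=\kappa^+$ and $\cf(\prod(b\cap\lambda))<\lambda$ for every $\lambda\in b$.
\end{lemma}
\begin{proof}
Call a regular $\lambda>\theta^+$ \textit{unreachable} if $\cf(\prod d)<\lambda$ for every admissible $d\subseteq\lambda$. We show by induction that every regular $\lambda>\theta^+$ belongs to $\pcf(d_\lambda)$ for some admissible set $d_\lambda$ of unreachable cardinals $\leq\lambda$.

If $\lambda$ is unreachable, let $d_\lambda=\{\lambda\}$. Otherwise, by Fact \ref{pcf}(1), there are an admissible $d\subseteq\lambda$ and an ultrafilter $D$ over $d$ with $\cf(\prod d/D)\geq\lambda$. In particular $D$ is non-principal. Let $\mu$ be least such that $d\cap\mu\in D$. Then $d\cap\mu$ has no last element and is cofinal in $\mu$. So $\cf(\mu)\leq\theta<\mu$, and therefore $\mu<\lambda$. By Fact \ref{pcf}(3), $\lambda\in\pcf(d')$ for an admissible $d'\subseteq\mu$. The set $d_\lambda=\bigcup_{\lambda'\in d'}d_{\lambda'}$ is admissible and $d'\subseteq\pcf(d_\lambda)$. Hence $\lambda\in\pcf(d_\lambda)$ by Fact \ref{pcf}(2).

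If $d$ is an admissible cofinal subset of $\kappa$, then $\max\pcf(d)$ is a regular cardinal $\geq\kappa$. Thus $\kappa^+$ is not unreachable, and $d_{\kappa^+}\subseteq\kappa$. By Fact \ref{pcf}(1), find $b\subseteq d_{\kappa^+}$ with $\cf(\prod b)=\kappa^+$. Each $\lambda\in b$ is unreachable, so $\cf(\prod(b\cap\lambda))<\lambda$. If $b$ had a last element $\lambda$, this would give $\cf(\prod b)=\lambda<\kappa$.
\end{proof}

Fix such a set $b$. The use of characteristic functions to obtain a tree with small levels is Shelah's \cite[Ch.~II]{Shelah}. What we need in addition is that stationary splitting survives any partition of the branches into $\kappa$ pieces.

\begin{lemma}\label{tree}
There is $\Lambda\subseteq\prod b$ of size at most $\kappa^+$ such that:
\begin{enumerate}
\item For every $\lambda\in b$, the set $T_\lambda=\{f\restriction(b\cap\lambda)\mid f\in\Lambda\}$ has size less than $\lambda$.
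\item For every $f\in\Lambda$ and $\lambda\in b$, $\cf(f(\lambda))=\theta^+$.
\item For every $h:\Lambda\to\kappa$ there are $\eta<\kappa$, $\lambda\in b$ and $s\in T_\lambda$ such that
$$\{f(\lambda)\mid f\in\Lambda,\ s\subseteq f,\ h(f)=\eta\}$$
is stationary in $\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of all $f\in H_b$ such that for every $\lambda\in b$, $f\restriction(b\cap\lambda)\in H_{b\cap\lambda}$ and $\cf(f(\lambda))=\theta^+$. By the choice of $b$, only $(3)$ requires proof.

Suppose that $h$ is a counterexample. Since $|T_\lambda|<\lambda$, for each $\eta<\kappa$ and $\lambda\in b$ there is a club $E_{\eta,\lambda}\subseteq\lambda$ which is disjoint from $\{f(\lambda)\mid f\in\Lambda,\ h(f)=\eta\}$. Take a chain $\la N_\gamma\mid\gamma<\theta^+\ra$ such that $b\subseteq N_0$, and $N_0$ contains the sequence of these clubs, $b$, $x_b$, and all the $b\cap\lambda$ and $x_{b\cap\lambda}$. For $\lambda\in b$ let
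$$f_\gamma(\lambda)=\sup(N_\gamma\cap\lambda),\qquad f(\lambda)=\sup_{\gamma<\theta^+}f_\gamma(\lambda).$$
Then $f_\gamma\in N_{\gamma+1}\cap\prod b$, so $f_\gamma(\lambda)$ is strictly increasing in $\gamma$. Thus $\cf(f(\lambda))=\theta^+$, and $f\in\Lambda$ by Fact \ref{pcf}(4).

Fix $\gamma<\theta^+$. For $\eta<\kappa$ define $f_{\gamma,\eta}\in\prod b$ by $f_{\gamma,\eta}(\lambda)=\min(E_{\eta,\lambda}\setminus f_\gamma(\lambda))$. The sequence $\la f_{\gamma,\eta}\mid\eta<\kappa\ra$ belongs to $N_{\gamma+1}$, and it is not cofinal in $\prod b$ since $\cf(\prod b)>\kappa$. By elementarity, there is $g\in N_{\gamma+1}\cap\prod b$ which is not dominated by any $f_{\gamma,\eta}$. This applies in particular to $\eta^*=h(f)$, whether or not $\eta^*\in N_{\gamma+1}$. So there is $\lambda_\gamma\in b$ such that
$$f_\gamma(\lambda_\gamma)\leq f_{\gamma,\eta^*}(\lambda_\gamma)<g(\lambda_\gamma)<f_{\gamma+1}(\lambda_\gamma).$$
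As $|b|\leq\theta$, there is a single $\lambda$ which equals $\lambda_\gamma$ for unboundedly many $\gamma<\theta^+$. Then $E_{\eta^*,\lambda}$ is unbounded in $f(\lambda)$, so $f(\lambda)\in E_{\eta^*,\lambda}$. This contradicts the choice of $E_{\eta^*,\lambda}$.
\end{proof}

\begin{theorem}\label{coloring}
There is an unbounded guessable coloring.
\end{theorem}
\begin{proof}
For each $\delta<\kappa$ of cofinality $\theta^+$, fix a cofinal $L_\delta\subseteq\delta$ of order type $\theta^+$, and for $x<\delta$ let $o_\delta(x)<\theta^+$ be the order type of $L_\delta\cap x$. For each $\gamma<\theta^+$ fix an injection $\psi_\gamma:\gamma\to\theta$. If $x<y<\delta$ and $o_\delta(x)<o_\delta(y)$, put
$$c_0(x,y,\delta)=\psi_{o_\delta(y)}(o_\delta(x))<\theta.$$

Let $\Lambda$ be as in Lemma \ref{tree}. Suppose that $f_0,f_1,f_2\in\Lambda$ and $\lambda\in b$ are such that the three functions agree on $b\cap\lambda$ and $f_0(\lambda)<f_1(\lambda)<f_2(\lambda)$. Define
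$$c(\{f_0,f_1,f_2\})=c_0(f_0(\lambda),f_1(\lambda),f_2(\lambda)),$$
provided that the right side is defined. The triple determines $\lambda$, so this is unambiguous. No other sets are in $\dom(c)$.

\begin{claim}\label{cunbounded}
$c$ is unbounded.
\end{claim}
\begin{proof}[Proof of Claim \ref{cunbounded}]
Given $h:\Lambda\to\kappa$, let $\eta,\lambda,s$ be as in Lemma \ref{tree}(3), and let $S\subseteq\lambda$ be the corresponding stationary set. Every value of $c_0$ on a triple from $S$ is a value of $c$ on a triple from $h^{-1}[\{\eta\}]$. Since $S$ is stationary, there is $\delta\in S$ with $\sup(S\cap\delta)=\delta$. Then $\cf(\delta)=\theta^+$, and $o_\delta[S\cap\delta]$ is unbounded in $\theta^+$. Choose $y\in S\cap\delta$ such that $\theta$ members of $o_\delta[S\cap\delta]$ lie below $o_\delta(y)$. As $\psi_{o_\delta(y)}$ is injective, $c_0(x,y,\delta)$ takes $\theta$ different values for $x\in S\cap y$. These values are unbounded in $\theta$.
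\end{proof}

\begin{claim}\label{cguessable}
$c$ is guessable.
\end{claim}
\begin{proof}[Proof of Claim \ref{cguessable}]
Since $|\Lambda|\leq\kappa^+$, Fact \ref{increasing} lets us attach to each $f\in\Lambda$ a function $e_f\in\prod_{i<\theta}\mu_i^+$, so that for $f\neq f'$ we have $e_f(i)\neq e_{f'}(i)$ for all large $i$. The set $\bigcup_{\lambda\in b}T_\lambda$ has size at most $\kappa$. Write it as a $\subseteq$-increasing union of sets $T^i$ with $|T^i|\leq\mu_i$.

An \textit{$i$-table} is a function $w$ into $\mu_i^+$ whose domain is a finite subset of $T^i\cap T_\lambda$ for a single $\lambda\in b$. For such $w$ let
$$S^i_w=\{f\in\Lambda\mid\exists s\in\dom(w),\ s\subseteq f\text{ and }e_f(i)=w(s)\}.$$
Let $r_w$ be the set of all $c(p)$, where $p\in\dom(c)$ and the three members of $p$ extend three \textit{different} members of $\dom(w)$. Such a triple splits at a coordinate below $\lambda$, so its color is determined by the three members of $\dom(w)$ which it extends. Hence $r_w$ is finite. Note also that $r_w$ depends only on $\dom(w)$. Let
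$$\mathcal G_i=\{\la S^i_w,r_w\ra\mid w\text{ is an }i\text{-table}\},$$
so that $|\mathcal G_i|\leq\mu_i^+<\kappa$.

For (G1), let $p\in\dom(c)$. For all large $i$, the three values $e_f(i)$, $f\in p$, are distinct. If $p\subseteq S^i_w$ for such an $i$, then no two members of $p$ extend the same $s\in\dom(w)$, since both would have the value $w(s)$. Therefore $c(p)\in r_w$.

For (G2), let $p\subseteq\Lambda$ be nonempty and finite. Since $b$ has no last element, there is $\lambda\in b$ such that the nodes $s_f=f\restriction(b\cap\lambda)$, $f\in p$, are distinct. For all large $i$ they belong to $T^i$, and then $w_i=\{\la s_f,e_f(i)\ra\mid f\in p\}$ is an $i$-table with $p\subseteq S^i_{w_i}$. The domain of $w_i$ does not depend on $i$, so neither does $r_{w_i}$.
\end{proof}
The two claims prove the theorem.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be a singular cardinal. Then there are $2^{2^\kappa}$ weak $P_{\kappa^+}$-points $U\in u(\kappa)$ which are regular, good, and satisfy $\neg Gal(U,\omega,2^\kappa)$.
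\end{theorem}
\begin{proof}
Apply Theorem \ref{construction} to the coloring of Theorem \ref{coloring}, and then use Proposition \ref{criterion}.
\end{proof}

\begin{corollary}\label{allkappa}
For every infinite cardinal $\kappa$ there is a weak $P_{\kappa^+}$-point in $u(\kappa)$.
\end{corollary}
\begin{proof}
The regular case is \cite{KunenWeak,BK}, and the singular case is Theorem \ref{main}.
\end{proof}

\begin{remark}
If $\theta=\omega$, pcf theory can be avoided. The coloring $c(p)=|p|$ on $\kappa^+$ is unbounded, and it is guessed by the pairs $\la\{\alpha\mid e_\alpha(i)\in u\},\{1,\dots,|u|\}\ra$, where $u\in[\mu_i^+]^{<\omega}$. Its $c$-points are OK-points of the kind studied in \cite{KunenWeak,Dow}. The tree is needed in order to have uncountably many colors.
\end{remark}

\section{Mediocre ultrafilters and large cardinals}\label{SecMediocre}

In this section we ask when \textit{every} coloring on $\kappa^+$ has a $c$-point. The test case is the pattern used in \cite{BK}.

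\begin{definition}\label{DefMediocre}
An ultrafilter $U\in u(\kappa)$ is \textit{mediocre} if there are injections $\varphi_\beta:\beta\to\kappa$, for $\beta<\kappa^+$, such that $U$ is a $c$-point for the coloring $c(\{\alpha,\beta\})=\varphi_\beta(\alpha)$, where $\alpha<\beta<\kappa^+$.
\end{definition}

Shelah's principle $\ADS_\kappa$ (see \cite{CFM}) asserts that there is a sequence $\la a_\alpha\mid\alpha<\kappa^+\ra$ of unbounded subsets of $\kappa$ such that for every $\beta<\kappa^+$, there is $g:\beta\to\kappa$ for which the sets $a_\alpha\setminus g(\alpha)$, $\alpha<\beta$, are pairwise disjoint.

It will be convenient to restate this in terms of initial segments. Call a sequence $\la a_\alpha\mid\alpha<\kappa^+\ra$ of subsets of $\kappa$ \textit{free} if for every $\beta<\kappa^+$ there is $k_\beta:\beta\to\theta$ such that
$$a_\alpha\cap\mu_i\neq a_{\alpha'}\cap\mu_i\quad\text{whenever }\alpha<\alpha'<\beta\text{ and }i\geq k_\beta(\alpha),k_\beta(\alpha').$$

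\begin{lemma}\label{free}
Suppose that $\kappa$ is strong limit. Then $\ADS_\kappa$ holds if and only if there is a free sequence.
\end{lemma}
\begin{proof}
A witness to $\ADS_\kappa$ is free. Indeed, given $\beta$ and $g$, let $k_\beta(\alpha)$ be the least $i$ such that $a_\alpha\setminus g(\alpha)$ meets $\mu_i$. Suppose that $\alpha\neq\alpha'$, $i\geq k_\beta(\alpha),k_\beta(\alpha')$ and, say, $g(\alpha')\leq g(\alpha)$. Then $\min(a_\alpha\setminus g(\alpha))$ belongs to $a_\alpha\cap\mu_i$ but not to $a_{\alpha'}$.

Conversely, choose bounded intervals $I_i\subseteq\kappa\setminus\mu_i$ of size $2^{\mu_i}$, with $I_i$ entirely below $I_j$ for $i<j$, and injections $\pi_i:\mathcal P(\mu_i)\to I_i$. If $\la a_\alpha\mid\alpha<\kappa^+\ra$ is free, then the sets $\{\pi_i(a_\alpha\cap\mu_i)\mid i<\theta\}$ witness $\ADS_\kappa$, with $g(\alpha)=\min I_{k_\beta(\alpha)}$.
\end{proof}

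\begin{theorem}\label{ADSthm}
Let $\kappa$ be a singular strong limit cardinal. The following are equivalent:
\begin{enumerate}
\item $\ADS_\kappa$ holds.
\item For every coloring $c$ on $\kappa^+$ there is a regular good $c$-point over $\kappa$.
\item There is a regular mediocre ultrafilter over $\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(2)\Rightarrow(3)$ is immediate.

For $(1)\Rightarrow(2)$, by Theorem \ref{construction} it suffices to show that every coloring $c$ on $\kappa^+$ is guessable. Let $\la a_\alpha\mid\alpha<\kappa^+\ra$ be free, with witnesses $k_\beta$, and let the functions $e_\alpha$ be as in Fact \ref{increasing}. The map $\alpha\mapsto a_\alpha\cap\mu_i$ is injective on $J_{\beta,i}=\{\alpha<\beta\mid k_\beta(\alpha)\leq i\}$. So we can define a partial function $m_{\beta,i}$ from $[\mathcal P(\mu_i)]^{<\omega}$ to $\mu_i$ by
$$m_{\beta,i}(\{a_\alpha\cap\mu_i\mid\alpha\in q\})=c(q\cup\{\beta\}),$$
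for exactly those finite $q\subseteq J_{\beta,i}$ for which the right side is defined and less than $\mu_i$. Let
$$\code_i(\beta)=\la e_\beta(i),\ a_\beta\cap\mu_i,\ m_{\beta,i}\ra,\qquad K_i=\{\code_i(\beta)\mid\beta<\kappa^+\}.$$
Then $|K_i|\leq 2^{2^{\mu_i}}<\kappa$.

Suppose that $w\subseteq K_i$ is finite and nonempty, and that its members have distinct first coordinates. Take the member with the largest first coordinate, and apply its third coordinate to the set of second coordinates of the remaining members. Denote the result, if there is one, by $\val(w)$. In all other cases $\val(w)$ is undefined.

Let $p\subseteq\kappa^+$ be finite with largest element $\beta$. For all large $i$, the map $\alpha\mapsto e_\alpha(i)$ is strictly increasing on $p$, we have $p\setminus\{\beta\}\subseteq J_{\beta,i}$, and $c(p)<\mu_i$ if $p\in\dom(c)$. Hence for all large $i$,
$$(**)\qquad \val(\code_i[p])\text{ is defined iff }p\in\dom(c),\text{ and then it equals }c(p).$$
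Let $\mathcal G_i$ consist of the pairs $\la S_w,r_w\ra$ for $w\in[K_i]^{<\omega}$, where $S_w=\code_i^{-1}[w]$ and $r_w$ is the set of all defined values $\val(w')$ with $w'\subseteq w$. If $p\subseteq S_w$ then $\code_i[p]\subseteq w$, so (G1) follows from $(**)$. For (G2), take $w=\code_i[p]$ and apply $(**)$ to the nonempty subsets of $p$. For all large $i$ we get $r_w=\{c(q)\mid q\subseteq p,\ q\in\dom(c)\}$, which does not depend on $i$.

For $(3)\Rightarrow(1)$, we sort sets by their initial segments, as in the proof of Galvin's theorem and its extension in \cite{Ben}. Let $U$ be regular and mediocre, and let $\la C_\xi\mid\xi<\kappa\ra\subseteq U$ be point-finite. Find $\la A_\alpha\mid\alpha<\kappa^+\ra\subseteq U$ with $A_\alpha\cap A_\beta\subseteq^*C_{\varphi_\beta(\alpha)}$ for $\alpha<\beta$. Since $|A_\alpha\cap A_\beta|=\kappa$, we can choose $j_\beta(\alpha)<\theta$ and then $i_\beta(\alpha)<\theta$ such that
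$$|(A_\alpha\cap A_\beta)\setminus C_{\varphi_\beta(\alpha)}|\leq\mu_{j_\beta(\alpha)}<|A_\alpha\cap A_\beta\cap\mu_{i_\beta(\alpha)}|.$$

\begin{claim}\label{finite}
Fix $\beta<\kappa^+$, $i,j<\theta$ and $a\subseteq\mu_i$. Only finitely many $\alpha<\beta$ satisfy $j_\beta(\alpha)=j$, $i_\beta(\alpha)\leq i$ and $A_\alpha\cap\mu_i=a$.
\end{claim}
\begin{proof}[Proof of Claim \ref{finite}]
Suppose that $\alpha_n$, $n<\omega$, are distinct such ordinals. Then $|a\cap A_\beta|>\mu_j$, while each $C_{\varphi_\beta(\alpha_n)}$ omits at most $\mu_j$ points of $a\cap A_\beta$. So some point lies in all the sets $C_{\varphi_\beta(\alpha_n)}$. As $\varphi_\beta$ is injective, this contradicts point-finiteness.
\end{proof}

By the claim, below each $\beta<\kappa^+$ a given set occurs as $A_\alpha$ at most $\theta$ times. Since $\theta^+<\kappa^+$, it occurs at most $\theta$ times altogether. Hence there is $I\subseteq\kappa^+$ of size $\kappa^+$ on which the sets $A_\alpha$ are distinct. By Lemma \ref{free}, it is enough to show that $\la A_\alpha\mid\alpha\in I\ra$, enumerated increasingly, is free.

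Fix $\beta<\kappa^+$. Join distinct $\alpha,\alpha'\in I\cap\beta$ by an edge if $A_\alpha\cap\mu_i=A_{\alpha'}\cap\mu_i$ for $i=\max\{i_\beta(\alpha),i_\beta(\alpha')\}$. By Claim \ref{finite} each vertex has at most $\theta$ neighbors, so each connected component has size at most $\theta$. Enumerate each component in order type at most $\theta$. Then $\alpha$ has fewer than $\theta$ predecessors $\alpha'$ in its component. As $\theta$ is regular, there is $k(\alpha)$ with $i_\beta(\alpha)\leq k(\alpha)<\theta$ such that $A_\alpha\cap\mu_{k(\alpha)}\neq A_{\alpha'}\cap\mu_{k(\alpha)}$ for all these $\alpha'$.

Now let $\alpha\neq\alpha'$ be in $I\cap\beta$ and let $i\geq k(\alpha),k(\alpha')$. If they lie in the same component, then $A_\alpha\cap\mu_i\neq A_{\alpha'}\cap\mu_i$ by the choice of $k$. If not, the same conclusion holds because they are not joined by an edge. Thus $k$ is the required witness for $\beta$.
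\end{proof}

\begin{corollary}
Assume $V=L$. Then every singular cardinal carries a regular good mediocre ultrafilter.
\end{corollary}
\begin{proof}
In $L$, GCH and $\square_\kappa$ hold \cite{Jensen}, and already $\square^*_\kappa$ implies $\ADS_\kappa$ \cite{CFM}.
\end{proof}

\begin{corollary}
Suppose that $\kappa$ is a singular strong limit cardinal and there is a strongly compact cardinal $\lambda$ with $\cf(\kappa)<\lambda<\kappa$. Then no regular ultrafilter over $\kappa$ is mediocre.
\end{corollary}
\begin{proof}
The failure of $\ADS_\kappa$ in this situation is due to Shelah, and we recall the argument. Let $D$ be a $\theta^+$-complete uniform ultrafilter over $\kappa^+$, and suppose that $\la a_\alpha\mid\alpha<\kappa^+\ra$ is free. For each $\alpha$ there is $i_\alpha<\theta$ such that $\{\beta>\alpha\mid k_\beta(\alpha)=i_\alpha\}\in D$. There are only $\kappa$ possible pairs $\la i_\alpha,a_\alpha\cap\mu_{i_\alpha}\ra$, so two ordinals $\alpha\neq\alpha'$ give the same pair. Any $\beta$ which lies in both of the corresponding members of $D$ contradicts freeness. Now apply Lemma \ref{free} and Theorem \ref{ADSthm}.
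\end{proof}

\section{Open questions}

If $2^\kappa=\kappa^+$, Theorem \ref{main} is the best possible. We do not know what happens when the singular cardinals hypothesis fails.

\begin{question}
Suppose that $\kappa$ is a singular strong limit cardinal and $2^\kappa>\kappa^+$. Is there $U\in u(\kappa)$ which is not an accumulation point of any subset of $u(\kappa)$ of size $\kappa^+$?
\end{question}

Kunen's points over $\omega$ avoid the closure of every ccc subspace of $u(\omega)$ which does not contain them. Our argument only handles subspaces of density at most $\kappa$.

\begin{question}
Let $\kappa$ be singular. Is there $U\in u(\kappa)$ which is not in the closure of any subspace of $u(\kappa)\setminus\{U\}$ of cellularity at most $\kappa$?
\end{question}

Both nontrivial implications of Theorem \ref{ADSthm} use that $\kappa$ is strong limit.

\begin{question}
Which singular cardinals that are not strong limit carry a regular mediocre ultrafilter?
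\end{question}

\end{document}
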